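\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CST}{\mathrm{CST}}
\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\Ty}{Ty}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\refl}{refl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\ev}[1]{[\![#1]\!]}
\newcommand{\rz}{\mathrel{\triangleright}}

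\title{The Existence Property for Myhill's Constructive Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Myhill's constructive set theory $\CST$, including its scheme of relativized dependent choice, has the existence property. This answers a question that Myhill left open in 1975. The witnesses are definable uniformly in parameters, and the result persists when any of Set Induction, choice at finite types and Strong Collection are added. In particular, $\CZF$ with Exponentiation in place of Subset Collection has the existence property in the presence of relativized dependent choice. The proof is a finitary transformation of derivations and uses no ordinal analysis.
\end{abstract}

\tableofcontents

\section{Outline}

Section~\ref{sec:intro} recalls the existence property, states Myhill's question and describes earlier work. Section~\ref{sec:axioms} lists the axioms and ends with the main result, Theorem~\ref{thm:main}.

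Section~\ref{sec:machinery} builds the tools. We develop a form of set recursion that needs no foundation axiom, and use it to define a class of names and a realizability relation. Theorem~\ref{thm:criterion} says that a theory which realizes its own axioms has the existence property.

In Section~\ref{sec:realized} we realize the axioms one at a time. This proves Theorem~\ref{thm:main} for the theories without Collection, and so answers Myhill's question.

Section~\ref{sec:collection} reduces the theories with Strong Collection to those without it, and then transfers the results to the usual one-sorted language. Section~\ref{sec:conclusion} lists two remaining questions.

\section{Introduction}
\label{sec:intro}

\subsection{The existence property}

All theories in this paper use intuitionistic first-order logic with equality.

\begin{definition}
A theory $T$ has the \textbf{uniform existence property} if, whenever $T$ proves a sentence $\forall \vec z\,\exists x\,\phi(x,\vec z)$, there is a formula $\chi(x,\vec z)$ such that
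\[
T\vdash\forall\vec z\,\exists! x\,\chi(x,\vec z)
\qquad\text{and}\qquad
T\vdash\forall\vec z\,\forall x\,(\chi(x,\vec z)\to\phi(x,\vec z)).
\]
The case in which $\vec z$ is empty is the \textbf{existence property}.
\end{definition}

Most set existence axioms describe the set whose existence they assert. Choice principles and Collection do not, and they are the usual obstacles to the existence property.

\subsection{Myhill's question}

Myhill \cite{Myhill75} introduced $\CST$ as a foundation for Bishop's constructive mathematics. It is a theory of numbers, functions and sets, with bounded Separation, Exponentiation, Replacement and relativized dependent choice (RDC). Write $\CST^-$ for the theory without RDC. Myhill proved the disjunction and numerical existence properties for both theories. He proved the existence property for $\CST^-$, and left it open for $\CST$; see the account in \cite[Section 1.3]{Swan}. As far as we know, the question has not been answered since.

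Here is what is known about neighbouring theories. Intuitionistic Zermelo--Fraenkel set theory with Replacement, $\IZF_R$, has the existence property \cite{Myhill73}. Friedman and \v{S}\v{c}edrov \cite{FS83} extended this to $\IZF_R+\mathrm{RDC}$ and to higher-order arithmetic with dependent choice. A related categorical argument of Makkai is presented in \cite{FLS}. These theories are impredicative. The existence property is not inherited by subtheories, so these results do not settle the case of $\CST$.

With Collection, the property fails for $\IZF$ \cite{FS85} and for Aczel's $\CZF$ \cite{Swan}. Let $\CZF_E$ be $\CZF$ with Exponentiation in place of Subset Collection. Rathjen \cite{Rathjen12} showed that each existential theorem of $\CZF_E$ has a definable inhabited \emph{set} of witnesses. He also outlined how the existence property for $\CZF_E$ follows from an ordinal analysis, which was later given by Cook and Rathjen \cite{CR}. We make no claim to that choice-free case. Finally, Rathjen and Tupailo \cite{RT} obtained definable witnesses for a restricted class of formulas in $\CZF$ with the $\Pi\Sigma$-axiom of choice.

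\subsection{The method}

In Friedman's slash \cite{Friedman73}, and in the Freyd cover \cite{LS}, a set is paired with a second collection that records those of its elements which have been constructed. Rathjen's realizability with truth \cite{Rathjen05} uses such pairs inside set theory. We use them too. Our second component is an indexed family, as in Aczel's interpretation of sets as trees \cite{Aczel}. Our realizers are set-recursive operations in the sense of Normann \cite{Normann}, with dependent products among the primitives, as in \cite{Rathjen06,RT}.

The point of this combination is that a realizer of $\exists x\,\phi$ contains an actual object satisfying $\phi$. A realizer for the premise of RDC can then be iterated, and the iteration defines an actual choice sequence.

There is one further difficulty. Set recursion and equality of trees are normally defined by transfinite induction, and $\CST$ has no Set Induction. Lemmas~\ref{lem:recursion} and~\ref{lem:good} deal with this.

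Section~\ref{sec:collection} uses Rathjen's realizability with sets of witnesses \cite{Rathjen12}. We prove its soundness again, because we need it with choice principles and over a base theory without Collection.

\subsection{A remark on the metatheory}

Both interpretations are defined inside the theory under study. Our proof transforms a derivation of $\forall\vec z\,\exists x\,\phi$ into a formula $\chi$ and derivations of its two properties, and the transformation is primitive recursive. No consistency or soundness assumption is needed.

\section{Language and Axioms of Constructive Set Theory}
\label{sec:axioms}

\subsection{Language}

There are constants $0$ and $s$, unary predicates $N$, $F$, $S$ (number, function, set), the binary predicate $\in$, and a ternary predicate $\Ap(f,x,y)$, read ``$f$ has value $y$ at $x$''. Variables range over objects of all three kinds. A formula is \textbf{bounded} if all its quantifiers have the form $\forall x\in a$ or $\exists x\in a$. We abbreviate
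\begin{align*}
\Dom(f,a)&:\equiv F(f)\land\forall x\,(x\in a\leftrightarrow\exists y\Ap(f,x,y)),\\
\Fn(f,a,b)&:\equiv \Dom(f,a)\land\forall x,y\,(\Ap(f,x,y)\to y\in b),\\
x\prec a&:\equiv x\in a\lor\exists y\,(\Ap(a,x,y)\lor\Ap(a,y,x)).
\end{align*}
The formula $\Dom(f,N)$ has $N(x)$ in place of $x\in a$. The phrase ``$\{x\mid\theta\}$ exists'' means $\exists b\,(S(b)\land\forall x\,(x\in b\leftrightarrow\theta))$. We read $\neg\phi$ as $\phi\to\bot$, and $\exists!y\,\phi(y)$ as $\exists y\,(\phi(y)\land\forall z\,(\phi(z)\to y=z))$.

\subsection{Basic Axioms}

We use the following presentation of $\CST^-$. Schemes allow parameters, and each axiom stands for its universal closure.

\begin{itemize}
\item[B1] Sorts: exactly one of $N(x)$, $F(x)$, $S(x)$ holds; $x\in a\to S(a)$; and $\Ap(f,x,y)\to F(f)$.
\item[B2] Successor: $N(0)$; $\Dom(s,N)$; $\Ap(s,x,y)\to N(y)$; $\neg\Ap(s,x,0)$; and $\Ap(s,x,z)\land\Ap(s,y,z)\to x=y$.
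\item[B3] Induction (scheme):
\[\phi(0)\land\forall x,y\,(\Ap(s,x,y)\land\phi(x)\to\phi(y))\to\forall x\,(N(x)\to\phi(x)).\]
\item[B4] Single values: $\Ap(f,x,y)\land\Ap(f,x,z)\to y=z$.
\item[B5] Extensionality: sets $a,b$ with $\forall x\,(x\in a\leftrightarrow x\in b)$ are equal, and so are functions $f,g$ with $\forall x,y\,(\Ap(f,x,y)\leftrightarrow\Ap(g,x,y))$.
\item[B6] Set existence: each of the following exists.
\begin{itemize}
\item[(a)] Infinity: $\NN=\{x\mid N(x)\}$.
\item[(b)] Pairing: $\{x\mid x=a\lor x=b\}$.
\item[(c)] Union: $\{x\mid\exists y\in a\,(x\in y)\}$.
\item[(d)] Bounded Separation: $\{x\mid x\in a\land\theta(x)\}$, for $\theta$ bounded.
\item[(e)] Domain and range: $\{x\mid\exists y\Ap(f,x,y)\}$ and $\{x\mid\exists y\Ap(f,y,x)\}$.
\item[(f)] Exponentiation: $\{f\mid\Fn(f,a,b)\}$.
\end{itemize}
\item[B7] Non-choice (scheme): if $S(a)$ and $\forall x\in a\,\exists!y\,\phi(x,y)$, then
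\begin{equation}\label{eq:choice}
\exists f\,\bigl(\Dom(f,a)\land\forall x,y\,(\Ap(f,x,y)\to\phi(x,y))\bigr).
\end{equation}
\end{itemize}

Replacement follows from B7 and B6(e). In the usual way we obtain Kuratowski pairs, finite sequences, definition by recursion on $\NN$, and the sum $\sum_{i\in I}X_i$ and product $\prod_{i\in I}X_i$ of a family of sets. Tuples are nested to the right, so $\tup{x,y,z}=\tup{x,\tup{y,z}}$.

\subsection{Additional Axioms}

The finite types are generated from $0$ by $\sigma,\tau\mapsto(\sigma\to\tau)$. Define
\begin{align*}
\Ty_0(c)&:\equiv S(c)\land\forall x\,(x\in c\leftrightarrow N(x)),\\
\Ty_{\sigma\to\tau}(c)&:\equiv\exists a,b\,\bigl(\Ty_\sigma(a)\land\Ty_\tau(b)\land S(c)\land\forall f\,(f\in c\leftrightarrow\Fn(f,a,b))\bigr).
\end{align*}
For each $\sigma$, $\CST^-$ proves $\exists!c\Ty_\sigma(c)$. We consider the following schemes.

\begin{itemize}
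\item[A1] RDC: if $\forall y\,(\psi(y)\to\exists z\,(\psi(z)\land\phi(y,z)))$ and $\psi(x)$, then there is $f$ such that $\Dom(f,N)$, $\Ap(f,0,x)$ and
\begin{equation}\label{eq:step}
\forall m,n,y,z\,\bigl(\Ap(s,m,n)\land\Ap(f,m,y)\land\Ap(f,n,z)\to\psi(y)\land\phi(y,z)\bigr).
\end{equation}
\item[A2] DC: the instances of RDC in which $\psi(y)$ is $y\in a$ and $\phi$ is bounded.
\item[A3] $\AC_\sigma$: if $\Ty_\sigma(a)$ and $\forall x\in a\,\exists y\,\phi(x,y)$, then \eqref{eq:choice} holds. Thus $\AC_0$ is countable choice.
\item[A4] Set Induction: $\forall a\,(\forall x\,(x\prec a\to\phi(x))\to\phi(a))\to\forall a\,\phi(a)$.
\item[A5] Strong Collection: if $S(a)$ and $\forall x\in a\,\exists y\,\phi(x,y)$, then
\[\exists b\,\bigl(S(b)\land\forall x\in a\,\exists y\in b\,\phi(x,y)\land\forall y\in b\,\exists x\in a\,\phi(x,y)\bigr).\]
\end{itemize}

\subsection{Examples of Theories}

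Myhill's theory $\CST$ is $\CST^-+\mathrm{RDC}$.

In the one-sorted language $\{\in\}$, the theory $\CZF_{R,E}$ consists of Extensionality, Pairing, Union, Infinity, Bounded Separation, Replacement, Exponentiation and $\in$-Induction. Adding Strong Collection gives $\CZF_E$. Over these two theories, RDC, DC and $\AC_\sigma$ are read with von Neumann numerals and with functions as graphs.

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
Let $T$ be $\CST^-$ together with any selection from RDC, DC, the schemes $\AC_\sigma$, Set Induction and Strong Collection. Then $T$ has the uniform existence property. In particular, $\CST$ has the existence property.
\end{theorem}

\begin{corollary}\label{cor:onesorted}
Let $U$ be $\CZF_{R,E}$ or $\CZF_E$, together with any selection from RDC, DC and the schemes $\AC_\sigma$. Then $U$ has the uniform existence property.
\end{corollary}

\section{Set Recursion, Names and Realizability}
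\label{sec:machinery}

Throughout this section we argue in $\CST^-$. A \textbf{definable partial function} is a formula that provably assigns at most one value to each tuple of arguments.

\subsection{Recursion without Foundation}

In the next lemma, think of $c$ as a call to a procedure. The procedure first makes all the calls in the set $D(c)$. Given their results, $H$ either returns a value or passes control to one more call.

\begin{lemma}\label{lem:recursion}
Let $D$ and $H$ be definable partial functions. Suppose that the values of $D$ are sets, and that the values of $H$ have the form $\tup{0,v}$ or $\tup{1,c'}$. Then there is a definable partial function $E$ such that $E(c)=v$ if and only if there is a function $g$ with the following properties:
\begin{enumerate}
\item $D(c)$ is defined and is the domain of $g$, and $E(d)=g(d)$ for all $d\in D(c)$;
\item either $H(c,g)=\tup{0,v}$, or $H(c,g)=\tup{1,c'}$ for some $c'$ with $E(c')=v$.
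\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be a function with domain $A$. Call $e$ \emph{correct} at $c\in A$ if $D(c)$ is defined and contained in $A$, and $H(c,e{\restriction}D(c))$ is either $\tup{0,e(c)}$, or $\tup{1,c'}$ with $c'\in A$ and $e(c')=e(c)$. Let $P_e(c)$ be $D(c)$ in the first case and $D(c)\cup\{c'\}$ in the second. A set $X\subseteq A$ is \emph{progressive} if it contains every $c\in A$ with $P_e(c)\subseteq X$. Call $e$ a \emph{run} if it is correct everywhere on $A$ and the only progressive subset of $A$ is $A$. We need three facts.

First, two runs $e,e'$ with domains $A,A'$ agree on $A\cap A'$. Indeed, the set
\[\{c\in A\mid c\in A'\to e(c)=e'(c)\}\]
is progressive for $e$. For if it contains $P_e(c)$ and $c\in A'$, then $e$ and $e'$ agree on $D(c)$. So they give the same value of $H$, and they agree at $c'$ if that value is $\tup{1,c'}$. It also follows that $P_e(c)=P_{e'}(c)$ for $c\in A\cap A'$.

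Second, if $c$ is in the domain of some run $e$, there is a distinguished such run. Put $R_0=\{c\}$, $R_{n+1}=\bigcup_{d\in R_n}P_e(d)$ and $R=\bigcup_nR_n$. Then $e_c=e{\restriction}R$ is correct everywhere. If $X\subseteq R$ is progressive for $e_c$, then $\{d\in A\mid d\in R\to d\in X\}$ is progressive for $e$, so $X=R$. Hence $e_c$ is a run. By the first fact it does not depend on $e$.

Third, any set of runs has a union, and the union is a run. It exists by the first fact and B7, and it is correct everywhere. A progressive subset of its domain meets the domain of each given run in a progressive set, and so contains that domain.

Let $E(c)=v$ mean that some run has value $v$ at $c$. This is single-valued by the first fact, and the ``only if'' direction is immediate. Conversely, suppose that $g$ satisfies (1) and (2). By Replacement, the runs $e_d$ for $d\in D(c)$ form a set. Add $e_{c'}$ to this set if $H(c,g)=\tup{1,c'}$. Let $e$ be the union, with domain $A$. If $c\in A$, then $e(c)=v$ by correctness. So B7 gives a function on $A\cup\{c\}$ which extends $e$ and has value $v$ at $c$. It is correct everywhere. Any progressive set contains $A$, and hence $c$. Thus this function is a run, and $E(c)=v$.
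\end{proof}

\subsection{Operations}

Fix a finite list of definable partial functions of positive arity, called \textbf{primitives}. One of them is $\mathbf k(x,y)=x$. Add two further operators, $\mathbf s$ of arity $3$ and $\mathbf{tab}$ of arity $2$, and number all the operators. A \emph{closure} is a pair $\tup{j,u}$, where $u$ is a finite sequence shorter than the arity of operator $j$. We identify each operator with its closure on the empty sequence.

Apply Lemma~\ref{lem:recursion} to calls $\tup{\tup{j,u},x}$, where $\tup{j,u}$ is a closure, as follows.
\begin{itemize}
\item If $u^\frown x$ is still shorter than the arity, make no calls and return $\tup{j,u^\frown x}$.
\item If $u^\frown x$ completes the arguments of a primitive, make no calls and return the value of that primitive, provided it has one.
\item If the operator is $\mathbf s$ and $u=(y,z)$, call $\tup{y,x}$ and $\tup{z,x}$. Then pass control to the pair of their results.
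\item If the operator is $\mathbf{tab}$, $u=(y)$ and $x$ is a set, call $\tup{y,i}$ for all $i\in x$. Return the function on $x$ which sends $i$ to the result of that call.
\end{itemize}
Write $f\cdot x$, or $fx$, for $E(\tup{f,x})$, associating to the left. Then $\mathbf kxy=x$, $\mathbf sxy$ is defined, and $\mathbf sxyz\simeq xz(yz)$. Here $\simeq$ means that if either side is defined, then both are and they are equal. So the universe is a partial combinatory algebra.

A \textbf{term} is built by application from variables, $0$ and the operators. Each term denotes a definable partial function of its variables. Any assertion about the value of a term includes the assertion that it is defined. We use two standard consequences of the laws for $\mathbf k$ and $\mathbf s$, both valid intuitionistically \cite[Chapter VI]{Beeson}.
\begin{itemize}
\item For each term $t$ there is a term $\lambda x.t$, which is always defined and satisfies $(\lambda x.t)x\simeq t$.
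\item For each term $t(f,\vec x)$, with $\vec x$ nonempty, there is a defined term $f$ such that $f\vec x\simeq t(f,\vec x)$. This is the recursion theorem.
\end{itemize}
We write $[i\in I\mapsto t]$ for $\mathbf{tab}(\lambda i.t)I$, and call this \emph{tabulation}. For a set $I$, it is defined exactly when $t$ is defined for all $i\in I$.

The primitives always include pairing, projections, evaluation of a function, successor, predecessor, selection according to whether a number is zero, the sort of an object (as one of $0,1,2$), the constant $\NN$, finite sets, unions, ranges, sums and products. Hence $\{t\mid i\in I\}$, $\sum_{i\in I}t$ and $\prod_{i\in I}t$ are given by terms. So are definitions by cases on a number or a sort, in which only the selected case need be defined.

We add further primitives as we need them. Examples are $\vec x\mapsto\{0\mid\theta(\vec x)\}$ for a bounded $\theta$, and the sets and functions described by instances of B6 and B7. The definition of a primitive will never mention application. Each result below uses finitely many primitives and holds for every list containing them. So one finite list suffices for any given derivation.

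We say that we can \textbf{compute} an object with some property from given data if there is a term, in variables for the data, whose value provably has that property. The parameters of a formula under discussion always count among the data.

\subsection{Names}

A \textbf{prename} is a tuple $a=\tup{a^\circ,I_a,\ell_a,e_a}$, where $I_a$ is a set and $\ell_a$ is a function on $I_a$ whose values are pairs. Write $\ell_a(i)=\tup{a_i,a_i'}$. We call $a^\circ$ the \emph{underlying object} of $a$, and the objects $a_i,a_i'$ its \emph{children}. The \emph{descendants} of $a$ are the objects reached from $a$ by a finite, possibly empty, sequence of steps to a child. A \textbf{tree} is an object all of whose descendants are prenames.

By the recursion theorem, define
\[
\Eq(a,b)\simeq\{0\mid a^\circ=b^\circ\}\times\prod_{i\in I_a}\sum_{j\in I_b}M_{ij}\times\prod_{j\in I_b}\sum_{i\in I_a}M_{ij},
\]
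where $M_{ij}$ stands for $\Eq(a_i,b_j)\times\Eq(a_i',b_j')$. For trees $a$ and $b$, $\Eq(a,b)$ is defined exactly when all the $M_{ij}$ are. We define three more operations by the recursion theorem.
\begin{itemize}
\item $\refl(a)\simeq\tup{0,f,f}$, where $f=[i\in I_a\mapsto\tup{i,\refl(a_i),\refl(a_i')}]$.
\item $\sym(a,b,\tup{0,f,g})\simeq\tup{0,\tilde g,\tilde f}$. If $f(i)=\tup{j,p,q}$, then
\[\tilde f(i)=\tup{j,\ \sym(a_i,b_j,p),\ \sym(a_i',b_j',q)}.\]
If $g(j)=\tup{i,p,q}$, then $\tilde g(j)$ is the same expression with first entry $i$.
\item $\tr(a,b,c,\tup{0,f_1,g_1},\tup{0,f_2,g_2})\simeq\tup{0,f,g}$. If $f_1(i)=\tup{j,p_1,q_1}$ and $f_2(j)=\tup{k,p_2,q_2}$, then
\[f(i)=\tup{k,\ \tr(a_i,b_j,c_k,p_1,p_2),\ \tr(a_i',b_j',c_k',q_1,q_2)}.\]
If $g_2(k)=\tup{j,p_2,q_2}$ and $g_1(j)=\tup{i,p_1,q_1}$, then $g(k)$ is the same expression with first entry $i$.
\end{itemize}

We have no induction principle with which to prove that these operations behave well on all trees. Instead we make good behaviour part of the definition of a name.

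\begin{definition}
A tree $a$ is \textbf{good} if the following hold for all trees $b,c$.
\begin{itemize}
\item[G1] $\Eq(a,b)$ and $\Eq(b,a)$ are defined.
\item[G2] $\refl(a)\in\Eq(a,a)$.
\item[G3] If $p\in\Eq(a,b)$, then $\sym(a,b,p)\in\Eq(b,a)$.
\item[G4] If $p\in\Eq(a,b)$ and $q\in\Eq(b,c)$, then $\tr(a,b,c,p,q)\in\Eq(a,c)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:good}
A tree whose children are all good is good.
\end{lemma}

\begin{proof}
Let $a$ be such a tree. In each recursive call made by $\Eq(a,b)$ or $\Eq(b,a)$, one argument is a child of $a$ and the other is a tree. This gives G1.

In each recursive call made in G2--G4, the first argument is a child of $a$. The remaining arguments are children of $b$ and $c$, and elements of the appropriate sets $\Eq(-,-)$. In G4, the sets $\Eq(b_j,c_k)$ and $\Eq(b_j',c_k')$ are defined because $\Eq(b,c)$ is. So each call is covered by the same condition for a child of $a$, and the tabulated functions lie in the required products. Finally, the entry $0$ lies in the first factor, by reflexivity, symmetry or transitivity of equality between the underlying objects.
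\end{proof}

\begin{definition}
A \textbf{name} is a tree each of whose descendants $d$ is good and satisfies the following conditions.
\begin{itemize}
\item[N1] For each $i\in I_d$, either $d_i=d_i'$ and $d_i^\circ\in d^\circ$, or else $\Ap(d^\circ,d_i^\circ,(d_i')^\circ)$.
\item[N2] $e_d$ is a function on $\sum_{i\in I_d}\sum_{j\in I_d}\Eq(d_i,d_j)$, and $e_d(i,j,p)\in\Eq(d_i',d_j')$ for every $\tup{i,j,p}$ in that set.
\end{itemize}
\end{definition}

Thus a name for a set lists some of its elements, and a name for a function lists some of its argument--value pairs. A name for a number has no children. The names form a definable class, to which we never apply Separation. Children of names are names. By Lemma~\ref{lem:good}, a prename is a name as soon as its children are names and it satisfies N1 and N2 itself.

Every object $x$ has the \emph{trivial name} $\hat x$, with $\hat x^\circ=x$ and no children. If $a,b$ are names of the same number, then $\Eq(a,b)=\{\star\}$, where $\star$ consists of $0$ and two copies of the empty function. We interpret the constant $0$ by $\hat0$. We interpret $s$ by
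\[\tup{s,\ \NN,\ [n\in\NN\mapsto\tup{\hat n,\widehat{n+1}}],\ e},\]
where $e$ is constantly $\star$. This satisfies N2, because $\Eq(\hat m,\hat n)$ is inhabited only if $m=n$.

\subsection{Realizability and the Criterion}

For a name $a$, let $I_a^S$ be $I_a$ if $a^\circ$ is a set, and empty otherwise. Define $I_a^F$ in the same way for functions. An atomic formula with names as parameters has a computable set of \textbf{evidence}:
\begin{gather*}
\ev{a=b}=\Eq(a,b),\qquad \ev{a\in b}=\sum_{i\in I_b^S}\Eq(a,b_i),\\
\ev{\Ap(f,a,b)}=\sum_{i\in I_f^F}\Eq(a,f_i)\times\Eq(b,f_i'),
\end{gather*}
and $\ev{P(a)}=\{0\mid P(a^\circ)\}$ for $P=N,F,S$. For any formula $\phi$ with names as parameters, $\phi^\circ$ is the result of replacing each name by its underlying object.

\begin{definition}
We define $r\Vdash\phi$, read ``$r$ realizes $\phi$'', by recursion on $\phi$ in the metatheory.
\begin{itemize}
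\item For atomic $\phi$, $r\Vdash\phi$ if $r\in\ev\phi$. Nothing realizes $\bot$.
\item $r\Vdash\phi\land\psi$ if $r=\tup{u,v}$ with $u\Vdash\phi$ and $v\Vdash\psi$.
\item $r\Vdash\phi\lor\psi$ if $r=\tup{0,u}$ with $u\Vdash\phi$, or $r=\tup{1,u}$ with $u\Vdash\psi$.
\item $r\Vdash\phi\to\psi$ if $\phi^\circ\to\psi^\circ$ holds, and $ru\Vdash\psi$ for every $u\Vdash\phi$.
\item $r\Vdash\forall x\,\phi(x)$ if $\forall x\,\phi^\circ(x)$ holds, and $ra\Vdash\phi(a)$ for every name $a$.
\item $r\Vdash\exists x\,\phi(x)$ if $r=\tup{a,u}$, where $a$ is a name and $u\Vdash\phi(a)$.
\end{itemize}
We call the first conditions in the clauses for $\to$ and $\forall$ the \emph{truth conditions}.
\end{definition}

\begin{lemma}\label{lem:truth}
If $r\Vdash\phi$, then $\phi^\circ$.
\end{lemma}

\begin{proof}
If $\Eq(a,b)$ is inhabited, then $a^\circ=b^\circ$. Together with N1 and B1, this gives the atomic cases. The other cases follow by induction on $\phi$, using the truth conditions.
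\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
Suppose that $\phi$ follows from $\phi_1,\dots,\phi_n$ in intuitionistic logic with equality. From names for the free variables and realizers of $\phi_1,\dots,\phi_n$, we can compute a realizer of $\phi$.
\end{theorem}

\begin{proof}
We use natural deduction, with equality governed by the equivalence axioms and the congruence axioms for the predicates.

The introduction rules are interpreted by pairing, tagging and $\lambda$-abstraction. The elimination rules are interpreted by projections, cases and application. The rule for $\bot$ is vacuous, and superfluous variables are given the value $\hat0$. Truth conditions arise only when $\to$ or $\forall$ is introduced. There the open assumptions are realized, so they hold of the underlying objects by Lemma~\ref{lem:truth}. The conclusion is a logical consequence of them, so it holds too.

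The truth conditions for the equality axioms are trivial. The equivalence axioms are realized using G2--G4; write $p^{-1}$ and $p*q$ for the results of $\sym$ and $\tr$. For congruence in the element position of $\in$, suppose that $p\in\Eq(a,c)$ and $\tup{i,q}\in\ev{a\in b}$. Then $\tup{i,p^{-1}*q}\in\ev{c\in b}$. The last two positions of $\Ap$ are treated in the same way.

For the remaining positions, suppose that $\tup{0,f,g}\in\Eq(b,c)$, so that $b^\circ=c^\circ$. Let $f(i)=\tup{j,p',q'}$. Evidence $\tup{i,p}$ for $a\in b$ gives evidence $\tup{j,p*p'}$ for $a\in c$. Evidence $\tup{i,p,q}$ for $\Ap(b,x,y)$ gives evidence $\tup{j,p*p',q*q'}$ for $\Ap(c,x,y)$. Congruence for $N,F,S$ is immediate.
\end{proof}

In particular, from an element of $\Eq(a,b)$ we can convert realizers of $\phi(a)$ into realizers of $\phi(b)$, and conversely. We call this \textbf{transport}.

An extension $T$ of $\CST^-$ \textbf{realizes} a sentence $\alpha$ if there is a closed term $t$ such that $T\vdash(t\Vdash\alpha)$ for every sufficiently large list of primitives.

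\begin{theorem}\label{thm:criterion}
An extension $T$ of $\CST^-$ in the same language which realizes each of its axioms has the uniform existence property.
\end{theorem}

\begin{proof}
Suppose that $T\vdash\forall\vec z\,\exists x\,\phi(x,\vec z)$. The derivation uses finitely many axioms. By Theorem~\ref{thm:sound}, there are a list of primitives and a closed term $t$ such that $T$ proves $t\Vdash\forall\vec z\,\exists x\,\phi$. Let $\chi(x,\vec z)$ say that $t\hat z_1\cdots\hat z_n$ is a pair $\tup{a,u}$ with $a^\circ=x$.

Argue in $T$. For all $\vec z$, this term has a unique value $\tup{a,u}$, where $a$ is a name and $u\Vdash\phi(a,\hat z_1,\dots,\hat z_n)$. Lemma~\ref{lem:truth} gives $\phi(a^\circ,\vec z)$.
\end{proof}

\section{Axioms that are Realized}
\label{sec:realized}

Suppose that a formula $\forall\vec x\,(\alpha\to\beta)$ holds of the underlying objects of its parameters. To realize it, it is enough to compute a realizer of $\beta$ from names $\vec x$ and a realizer of $\alpha$. We use this observation throughout. It applies in particular to the axioms of the theory in which we are arguing.

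\subsection{Three Lemmas}

The realizers of a bounded formula need not form a set, but they can be represented by one.

\begin{lemma}\label{lem:bounded}
Let $\theta$ be bounded. From names for its parameters we can compute a set $\ev\theta$. From $w\in\ev\theta$ we can compute a realizer $w^\uparrow$ of $\theta$, and from $r\Vdash\theta$ we can compute an element $r^\downarrow$ of $\ev\theta$.
\end{lemma}

\begin{proof}
We use induction on $\theta$. For atomic formulas, both conversions are the identity. For $\bot$, $\land$ and $\lor$, take the empty set, the product and the disjoint union, with the componentwise conversions.

For implication, put
\[\ev{\phi\to\psi}=\{0\mid\phi^\circ\to\psi^\circ\}\times\prod_{w\in\ev\phi}\ev\psi.\]
The conversions are
\[\tup{0,g}^\uparrow=\lambda u.\,g(u^\downarrow)^\uparrow,\qquad r^\downarrow=\tup{0,[w\in\ev\phi\mapsto(r\,w^\uparrow)^\downarrow]}.\]
The first factor corresponds exactly to the truth condition.

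For the quantifiers, put
\begin{align*}
\ev{\forall x\in a\,\phi(x)}&=\{0\mid\forall x\in a^\circ\,\phi^\circ(x)\}\times\prod_{i\in I_a^S}\ev{\phi(a_i)},\\
\ev{\exists x\in a\,\phi(x)}&=\sum_{i\in I_a^S}\ev{\phi(a_i)}.
\end{align*}
In the universal case, $\tup{0,g}^\uparrow$ takes a name $x$ and evidence $\tup{i,p}$ for $x\in a$, and transports $g(i)^\uparrow$ to $\phi(x)$ along $p$. In the other direction, we tabulate $(r\,a_i\,\tup{i,\refl(a_i)})^\downarrow$ over $i\in I_a^S$.

In the existential case, $\tup{i,w}^\uparrow=\tup{a_i,\tup{i,\refl(a_i)},w^\uparrow}$. In the other direction, given $\tup{x,\tup{i,p},u}$, transport $u$ to a realizer $v$ of $\phi(a_i)$ and return $\tup{i,v^\downarrow}$.
\end{proof}

\begin{lemma}\label{lem:sets}
Let $\theta(x)$ be a formula with names as parameters. Suppose that we can compute the following:
\begin{enumerate}
\item the set $B=\{x\mid\theta^\circ(x)\}$;
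\item a set $I$ and, for $i\in I$, a name $x_i$ and a realizer of $\theta(x_i)$;
\item from any name $x$ and realizer of $\theta(x)$, some $i\in I$ and $p\in\Eq(x,x_i)$.
\end{enumerate}
Then we can compute a realizer of ``$\{x\mid\theta(x)\}$ exists''.
\end{lemma}

\begin{proof}
Put $b=\tup{B,I,[i\in I\mapsto\tup{x_i,x_i}],e}$, where $e(i,j,p)=p$. By Lemma~\ref{lem:truth}, each $x_i^\circ$ lies in $B$, so $b$ is a name. The truth conditions for $\forall x\,(x\in b\leftrightarrow\theta(x))$ hold by (1). The forward implication is realized by (2) and transport, and the backward one by (3).
\end{proof}

\begin{lemma}\label{lem:functions}
Let $a$ be a name and $h$ a function with $\Dom(h,a^\circ)$. Let $(y_i)_{i\in I_a^S}$ be a family of names with $h(a_i^\circ)=y_i^\circ$. Let $e$ be a function assigning an element of $\Eq(y_i,y_j)$ to each $\tup{i,j,p}$ with $i,j\in I_a^S$ and $p\in\Eq(a_i,a_j)$.
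\begin{enumerate}
\item The tuple $f=\tup{h,I_a^S,[i\in I_a^S\mapsto\tup{a_i,y_i}],e}$ is a name, and we can compute a realizer of $\Dom(f,a)$.
\item Suppose also that $\phi^\circ(x,h(x))$ holds for all $x\in a^\circ$. From a family of realizers $r_i\Vdash\phi(a_i,y_i)$, we can compute a realizer of
\[\forall x,y\,(\Ap(f,x,y)\to\phi(x,y)).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions N1 and N2 and all the truth conditions follow from the hypotheses. Evidence $\tup{i,p}$ for $x\in a$ gives evidence $\tup{i,p,\refl(y_i)}$ for $\Ap(f,x,y_i)$. Evidence $\tup{i,p,q}$ for $\Ap(f,x,y)$ gives evidence $\tup{i,p}$ for $x\in a$. It also lets us transport $r_i$ to $\phi(x,y)$ along $p$ and $q$.
\end{proof}

\subsection{The Basic Axioms}

The goal of this subsection is the following.

\begin{theorem}\label{thm:basic}
$\CST^-$ realizes each of its axioms.
\end{theorem}

We divide the proof into five lemmas.

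\begin{lemma}
$\CST^-$ realizes B1, B2 and B3.
\end{lemma}

\begin{proof}
The disjunction in B1 is realized by computing the sort of $x^\circ$. By Lemma~\ref{lem:truth}, $\lambda u.0$ realizes any true implication whose conclusion is $\bot$ or a sort predicate. This covers the rest of B1 and two clauses of B2. The formula $N(0)$ is realized by $0$.

For $\Dom(s,N)$, if $x^\circ$ is a number $n$, then $\tup{n,\star,\star}$ is evidence for $\Ap(s,x,\widehat{n+1})$. The converse implication has a sort predicate as its conclusion. If the premise of the injectivity clause is realized, then $x^\circ$ and $y^\circ$ are the same number, so $\star\Vdash x=y$.

For B3, let $\tup{u,r}$ realize the premise. By the recursion theorem, put
\[u_0=u,\qquad u_{n+1}\simeq r\,\hat n\,\widehat{n+1}\,\tup{\tup{n,\star,\star},u_n}.\]
Induction shows that $u_n\Vdash\phi(\hat n)$ for all $n$. Given a name $x$ with $x^\circ=n$, transport $u_n$ along $\star$. The truth conditions hold by B3 for $\phi^\circ$.
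\end{proof}

\begin{lemma}
$\CST^-$ realizes B4 and B5.
\end{lemma}

\begin{proof}
Let $\tup{i,p,q}$ and $\tup{j,p',q'}$ be evidence for $\Ap(f,x,y)$ and $\Ap(f,x,z)$. By N2,
\[q*e_f(i,j,p^{-1}*p')*(q')^{-1}\in\Eq(y,z).\]
This realizes B4.

Suppose that the premise of Extensionality is realized for names $a,b$ of sets. Then $a^\circ=b^\circ$, by Lemma~\ref{lem:truth} and B5. For $i\in I_a$, the realizer converts the evidence $\tup{i,\refl(a_i)}$ for $a_i\in a$ into evidence $\tup{j,p}$ for $a_i\in b$. Send $i$ to $\tup{j,p,p}$. For $j\in I_b$ we similarly obtain evidence $\tup{i,p}$ for $b_j\in a$, and send $j$ to $\tup{i,p^{-1},p^{-1}}$. Since $a_i=a_i'$ and $b_j=b_j'$, tabulating these two assignments gives an element of $\Eq(a,b)$.

For names $f,g$ of functions, start from the evidence $\tup{i,\refl(f_i),\refl(f_i')}$ for $\Ap(f,f_i,f_i')$. The realizer converts it into evidence $\tup{j,p,q}$ for $\Ap(g,f_i,f_i')$, which is an element of $\sum_jM_{ij}$. In the other direction, do the same and invert $p$ and $q$. Again $f^\circ=g^\circ$, and we tabulate.
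\end{proof}

\begin{lemma}
$\CST^-$ realizes B6(a)--(e).
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:sets}. In each case the set $B$ is given by a primitive. The realizers required in (2) are built from $0$ and $\refl$, together with $w^\uparrow$ in case (d). It remains to specify the family and check (3).
\begin{itemize}
\item[(a)] Take $I=\NN$ and $x_n=\hat n$. If $N(x)$ is realized, return $x^\circ$ and $\star$.
\item[(b)] Take $I=\{0,1\}$, $x_0=a$ and $x_1=b$. A realizer of $x=a\lor x=b$ is already a pair of the required kind.
\item[(c)] Take $I=\sum_{i\in I_a^S}I_{a_i}^S$ and $x_{\tup{i,j}}=(a_i)_j$. A realizer provides a name $y$, evidence $\tup{i,p}$ for $y\in a$, and evidence for $x\in y$. Transport the latter to evidence $\tup{j,q}$ for $x\in a_i$. Return $\tup{i,j}$ and $q$.
\item[(d)] Take $I=\sum_{i\in I_a^S}\ev{\theta(a_i)}$ and $x_{\tup{i,w}}=a_i$. A realizer provides evidence $\tup{i,p}$ for $x\in a$ and a realizer of $\theta(x)$. Transport the latter to $v\Vdash\theta(a_i)$. Return $\tup{i,v^\downarrow}$ and $p$.
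\item[(e)] Take $I=I_f^F$, with $x_i=f_i$ for the domain and $x_i=f_i'$ for the range. A realizer provides evidence $\tup{i,p,q}$ for an instance of $\Ap$. Return $i$, together with $p$ or $q$ respectively.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:exp}
$\CST^-$ realizes Exponentiation, B6(f).
\end{lemma}

\begin{proof}
Let $a,b$ be names. We apply Lemma~\ref{lem:sets} with $B=\{h\mid\Fn(h,a^\circ,b^\circ)\}$. Let $I$ consist of the triples $\tup{h,u,e}$ such that
\begin{itemize}
\item $h\in B$, $u$ is a function from $I_a^S$ to $I_b^S$, and $h(a_i^\circ)=b_{u(i)}^\circ$ for all $i\in I_a^S$;
\item $e$ is a function on $\sum_{i\in I_a^S}\sum_{j\in I_a^S}\Eq(a_i,a_j)$ with $e(i,j,p)\in\Eq(b_{u(i)},b_{u(j)})$.
\end{itemize}
The pairs $\tup{h,u}$ form a set, which is obtained from $a,b$ by a primitive. For each pair, the possible $e$ form a computable product. So we can compute $I$. For each triple, Lemma~\ref{lem:functions} with $y_i=b_{u(i)}$ and $\phi(x,y):\equiv y\in b$ gives a name $g_{h,u,e}$ and a realizer of $\Fn(g_{h,u,e},a,b)$. This is condition (2).

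For (3), suppose that we have a name $f$ and a realizer of $\Fn(f,a,b)$. For $i\in I_a^S$, the realizer provides a name $y$, evidence for $\Ap(f,a_i,y)$, and then evidence $\tup{u(i),q}$ for $y\in b$. Transport along $q$ gives evidence $w_i$ for $\Ap(f,a_i,b_{u(i)})$. Given $p\in\Eq(a_i,a_j)$, transport $w_i$ to $\Ap(f,a_j,b_{u(i)})$. Applying the realizer of B4 to this and to $w_j$ gives an element $e(i,j,p)$ of $\Eq(b_{u(i)},b_{u(j)})$. Tabulate $u$ and $e$. By Lemma~\ref{lem:truth}, $\tup{f^\circ,u,e}\in I$.

Put $g=g_{f^\circ,u,e}$. We must compute an element of $\Eq(f,g)$. Since B5 is realized, it is enough to realize $\forall x,y\,(\Ap(f,x,y)\leftrightarrow\Ap(g,x,y))$. The truth conditions hold because $f^\circ=g^\circ$. Given evidence $\tup{i,p,q}$ for $\Ap(g,x,y)$, transport $w_i$ along $p$ and $q$. Conversely, evidence for $\Ap(f,x,y)$ gives evidence $\tup{i,p}$ for $x\in a$, and hence evidence for $\Ap(f,a_i,y)$. From this, $w_i$ and B4 we obtain $q\in\Eq(y,b_{u(i)})$. Then $\tup{i,p,q}$ is evidence for $\Ap(g,x,y)$.
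\end{proof}

\begin{lemma}
$\CST^-$ realizes Non-choice, B7.
\end{lemma}

\begin{proof}
Suppose that the premise is realized. By Lemma~\ref{lem:truth}, B7 and B5, there is a unique function $h$ on $a^\circ$ with $\phi^\circ(x,h(x))$ for all $x\in a^\circ$. We take the dependence of $h$ on $a^\circ$ and the other underlying parameters as a primitive.

For $i\in I_a$, apply the realizer of the premise to $a_i$ and $\tup{i,\refl(a_i)}$. This gives a name $y_i$, a realizer $r_i$ of $\phi(a_i,y_i)$, and a realizer $v_i$ of $\forall z\,(\phi(a_i,z)\to y_i=z)$. By Lemma~\ref{lem:truth} and uniqueness, $h(a_i^\circ)=y_i^\circ$. Given $p\in\Eq(a_i,a_j)$, transport $r_j$ to a realizer $r$ of $\phi(a_i,y_j)$, and put $e(i,j,p)=v_i\,y_j\,r$. Tabulate these data. Lemma~\ref{lem:functions} now gives a realizer of \eqref{eq:choice}.
\end{proof}

This proves Theorem~\ref{thm:basic}.

\subsection{Choice Axioms}

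So far, the underlying object of each witness has been described by the axiom itself. For the choice axioms it must be computed from the realizer of the premise.

\begin{proposition}\label{prop:rdc}
If $T\supseteq\CST^-$ proves an instance of RDC, then $T$ realizes that instance. \textup{[A1, A2]}
\end{proposition}

\begin{proof}
Let $r\Vdash\forall y\,(\psi(y)\to\exists z\,(\psi(z)\land\phi(y,z)))$, let $x$ be a name, and let $u\Vdash\psi(x)$. By the recursion theorem, put
\[y_0=x,\qquad u_0=u,\qquad\tup{y_{n+1},u_{n+1},w_n}\simeq r\,y_n\,u_n.\]
By induction on $n$, all these objects are defined, $y_n$ is a name, $u_n\Vdash\psi(y_n)$, and $w_n\Vdash\phi(y_n,y_{n+1})$. Put
\[h=[n\in\NN\mapsto y_n^\circ].\]
Lemma~\ref{lem:truth} shows that $\psi^\circ(h(n))$ and $\phi^\circ(h(n),h(n+1))$ hold for every $n$. Also $h(0)=x^\circ$.

Let $a$ be the name of $\NN$ constructed for B6(a), so that $a_n=\hat n$. Put $e(m,n,p)=\refl(y_n)$. This lies in $\Eq(y_m,y_n)$, because $p\in\Eq(\hat m,\hat n)$ implies $m=n$. Lemma~\ref{lem:functions}(1) gives a name $f$ with $f^\circ=h$ and a realizer of $\Dom(f,a)$. Since $\forall z\,(z\in a\leftrightarrow N(z))$ is realized, we obtain a realizer of $\Dom(f,N)$. The triple $\tup{0,\star,\refl(x)}$ is evidence for $\Ap(f,0,x)$.

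It remains to realize \eqref{eq:step}, whose truth conditions we have just checked. A realizer of its antecedent includes evidence $\tup{i,p,q}$ for $\Ap(f,m,y)$ and evidence $\tup{j,p',q'}$ for $\Ap(f,n,z)$. Here $i=m^\circ$ and $j=n^\circ$, so $j=i+1$ by Lemma~\ref{lem:truth}. Transport $u_i$ to $\psi(y)$ along $q$, and transport $w_i$ to $\phi(y,z)$ along $q$ and $q'$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:criterion} and~\ref{thm:basic} and Proposition~\ref{prop:rdc} already answer Myhill's question.
\end{remark}

In the last proof, $h$ was defined on all of $\NN$ because the name of $\NN$ lists every number. The same is true at every finite type. Let $A^0$ be the name constructed for B6(a), and let $A^{\sigma\to\tau}$ be the name constructed from $A^\sigma$ and $A^\tau$ in Lemma~\ref{lem:exp}. These constructions give closed terms for $A^\sigma$ and for a realizer of $\Ty_\sigma(A^\sigma)$.

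\begin{lemma}\label{lem:types}
Let $a=A^\sigma$.
\begin{enumerate}
\item From $x\in a^\circ$ we can compute an index $\iota_\sigma(x)\in I_a$ with $a_{\iota_\sigma(x)}^\circ=x$.
\item From $i,j\in I_a$ with $a_i^\circ=a_j^\circ$ we can compute an element of $\Eq(a_i,a_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At type $0$, use the identity and $\star$. Suppose that the lemma holds for $a=A^\sigma$ and $b=A^\tau$, and consider $A^{\sigma\to\tau}$.

For (1), let $h$ be a function from $a^\circ$ to $b^\circ$. Put $u(i)=\iota_\tau(h(a_i^\circ))$. If $\Eq(a_i,a_j)$ is inhabited, then $u(i)=u(j)$. So we may put $e(i,j,p)=\refl(b_{u(i)})$, and return $\tup{h,u,e}$.

For (2), take two indices $\tup{h,u,e}$ and $\tup{h,u',e'}$. For each $i\in I_a$, the names $b_{u(i)}$ and $b_{u'(i)}$ both have underlying object $h(a_i^\circ)$. So we can compute $q_i\in\Eq(b_{u(i)},b_{u'(i)})$. If $k=[i\in I_a\mapsto\tup{i,\refl(a_i),q_i}]$, then $\tup{0,k,k}\in\Eq(g_{h,u,e},g_{h,u',e'})$.
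\end{proof}

\begin{proposition}\label{prop:ac}
If $T\supseteq\CST^-$ proves an instance of $\AC_\sigma$, then $T$ realizes that instance. \textup{[A3]}
\end{proposition}

\begin{proof}
The sentence $\forall a,b\,(\Ty_\sigma(a)\land\Ty_\sigma(b)\to a=b)$ is provable in $\CST^-$, so it is realized. By transport, we may therefore assume that the name $a$ in the premise is $A^\sigma$.

For $x\in a^\circ$, apply the realizer of $\forall x\in a\,\exists y\,\phi$ at the index $\iota_\sigma(x)$. This gives a name $y(x)$ and a realizer $r(x)$ of $\phi(a_{\iota_\sigma(x)},y(x))$. Put $h=[x\in a^\circ\mapsto y(x)^\circ]$. By Lemma~\ref{lem:truth}, $\phi^\circ(x,h(x))$ holds for all $x\in a^\circ$.

For $i\in I_a$, put $y_i=y(a_i^\circ)$. Use Lemma~\ref{lem:types}(2) to transport $r(a_i^\circ)$ to a realizer of $\phi(a_i,y_i)$. If $p\in\Eq(a_i,a_j)$, then $y_i=y_j$, so we may put $e(i,j,p)=\refl(y_i)$. Now apply Lemma~\ref{lem:functions}.
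\end{proof}

\subsection{Set Induction}

\begin{proposition}\label{prop:ind}
If $T\supseteq\CST^-$ contains the scheme of Set Induction, then $T$ realizes each instance of it. \textup{[A4]}
\end{proposition}

\begin{proof}
A child of a name $a$ is reached from $a$ by a nonempty finite descending $\prec$-chain. Set Induction implies induction along the transitive closure of $\prec$. So we may prove statements about all names by induction over their children.

Let $r$ realize the premise. Then $\forall x\,\phi^\circ(x)$ holds, which gives all the truth conditions we need. From a realizer $u$ of $x\prec a$, we can read off a child $d$ of $a$ and an element $p$ of $\Eq(x,d)$. By the recursion theorem, define
\[t\,a\simeq r\,a\,\bigl(\lambda x.\lambda u.\ \text{the transport of $t\,d$ to $\phi(x)$ along $p$}\bigr).\]
If $t\,d\Vdash\phi(d)$ for every child $d$ of $a$, then the last argument realizes $\forall x\,(x\prec a\to\phi(x))$, and so $t\,a\Vdash\phi(a)$. Hence $t\Vdash\forall a\,\phi(a)$.
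\end{proof}

Combining Theorem~\ref{thm:basic} and Propositions~\ref{prop:rdc},~\ref{prop:ac} and~\ref{prop:ind} with Theorem~\ref{thm:criterion}, we obtain:

\begin{corollary}\label{cor:nocoll}
Theorem~\ref{thm:main} holds for every selection of axioms that omits Strong Collection.
\end{corollary}

\section{What happens when Collection is added?}
\label{sec:collection}

The argument above does not apply directly to Collection. A realizer of $\forall x\in a\,\exists y\,\phi$ supplies witnesses only for those elements of $a^\circ$ which the name $a$ lists. We therefore proceed in two steps. We first find a definable set of witnesses which can be proved inhabited without Collection. Corollary~\ref{cor:nocoll} then picks an element from it.

Fix a theory $T$ as in Corollary~\ref{cor:nocoll}, and let $T^+$ be $T$ with Strong Collection.

\subsection{Sets of Witnesses}

The following interpretation is Rathjen's \cite{Rathjen12}, adapted to our language and our operations. Parameters are now arbitrary objects, and names play no part.

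\begin{definition}
We define two relations $\rz_0$ and $\rz_1$, writing $\rz$ for either.
\begin{itemize}
\item For atomic $\phi$, $r\rz\phi$ if $\phi$ holds. The relation $r\rz\bot$ never holds.
\item $r\rz\phi\land\psi$ if $r=\tup{u,v}$ with $u\rz\phi$ and $v\rz\psi$.
\item $r\rz\phi\lor\psi$ if $r$ is an inhabited set, each element of which is either $\tup{0,u}$ with $u\rz\phi$ or $\tup{1,u}$ with $u\rz\psi$.
\item $r\rz\phi\to\psi$ if $ru\rz\psi$ for every $u\rz\phi$. For $\rz_1$ we also impose the truth condition $\phi\to\psi$.
\item $r\rz\forall x\,\phi(x)$ if $rx\rz\phi(x)$ for every $x$.
\item $r\rz\exists x\,\phi(x)$ if $r$ is an inhabited set of pairs $\tup{x,u}$ with $u\rz\phi(x)$.
\end{itemize}
\end{definition}

By induction on $\phi$, $r\rz_1\phi$ implies $\phi$. In the rest of this subsection, ``realizer'' refers to these two relations, and each term we construct is the same for both. The next two lemmas are proved in $\CST^-$.

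\begin{lemma}\label{lem:merge}
For each $\phi$ there is a term $m_\phi(R)$ which realizes $\phi$ whenever $R$ is an inhabited set of realizers of $\phi$.
\end{lemma}

\begin{proof}
Use $0$ for atomic formulas and $\bot$, and $\bigcup R$ for $\lor$ and $\exists$. For $\land$, treat the sets of first and second components separately. Finally, put
\[m_{\phi\to\psi}(R)=\lambda u.\,m_\psi(\{ru\mid r\in R\}),\qquad m_{\forall x\phi}(R)=\lambda x.\,m_\phi(\{rx\mid r\in R\}).\]
The truth condition for $\phi\to\psi$ holds because $R$ is inhabited.
\end{proof}

Call $\theta$ \textbf{transparent} if there is a term $c_\theta$, in the free variables of $\theta$, such that $\CST^-$ proves $\theta\to(c_\theta\rz\theta)$ and $(r\rz\theta)\to\theta$ for both relations.

\begin{lemma}\label{lem:transparent}
Bounded formulas, $\Dom(f,a)$, $\Dom(f,N)$, $\Fn(f,a,b)$ and the axioms B1, B2, B4, B5 and B6 are transparent.
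\end{lemma}

\begin{proof}
Atomic formulas and $\bot$ are transparent, with term $0$. Transparency is preserved by $\land$, $\to$ and $\forall$, with terms $\tup{c_\phi,c_\psi}$, $\lambda u.c_\psi$ and $\lambda x.c_\phi$.

A disjunction of bounded transparent formulas is transparent, with term
\[\bigl\{\tup{0,c_\phi}\bigm| i\in\{0\mid\phi\}\bigr\}\cup\bigl\{\tup{1,c_\psi}\bigm| i\in\{0\mid\psi\}\bigr\}.\]
If $\theta(y)$ is transparent and $\CST^-$ proves that $Y=\{y\mid\theta(y)\}$ exists, then $\exists y\,\theta(y)$ is transparent. We take $Y$ as a primitive, and use the term $\{\tup{y,c_\theta}\mid y\in Y\}$.

These rules generate all the listed formulas. Every disjunction in them is bounded. Every existential quantifier in them is bounded, or ranges over the arguments or values of a function, or is the outer quantifier in B6, which has exactly one witness.
\end{proof}

\begin{proposition}\label{prop:witnesses}
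If $T^+$ proves a sentence $\alpha$, then there is a closed term $t$ such that $T\vdash(t\rz_0\alpha)$ and $T^+\vdash(t\rz_1\alpha)$.
\end{proposition}

\begin{proof}
We argue in $T$ for $\rz_0$, and in $T^+$ for $\rz_1$.

\emph{Logic.} We proceed as in Theorem~\ref{thm:sound}, with two changes. The introduction rules for $\lor$ and $\exists$ produce singletons. For their elimination rules, we apply the terms for the minor premises to each element of the given set, and merge the results by Lemma~\ref{lem:merge}. The equality axioms are transparent.

The transparent axioms are realized by their terms $c_\theta$. For the remaining axioms, the outer truth condition is the axiom itself. If an implication has a transparent antecedent, its truth condition follows from the rest of its clause. This covers all the inner implications below, except the one in Set Induction.

\emph{Induction.} Given a realizer $\tup{u,r}$ of the premise, put $u_0=u$ and $u_{n+1}\simeq r\,n\,(n+1)\,\tup{0,u_n}$. By induction, $u_n\rz\phi(n)$. So $\lambda n.\lambda v.u_n$ realizes the conclusion.

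\emph{Set Induction.} Given a realizer $r$ of the premise, define $ta\simeq ra(\lambda x.\lambda v.tx)$. If $x\prec a$ is realized, then it is true. So Set Induction shows that $ta\rz\phi(a)$ for all $a$. For $\rz_1$, the induction hypothesis also gives the truth condition $x\prec a\to\phi(x)$.

In the next three cases, the premise includes a realizer $r$ of a formula beginning $\forall x\in a\,\exists y$. For $x\in a$, let $R_x$ be the inhabited set $r\,x\,0$.

\emph{Non-choice.} Let $\tup{y,u,v}$ and $\tup{y',u',v'}$ be elements of $R_x$. Then $vy'u'\rz y=y'$, so $y=y'$. Let $f(x)$ be this common first component, which a primitive extracts from $R_x$. Merge the second components into a realizer $u_x$ of $\phi(x,f(x))$. After tabulating $f$, we realize \eqref{eq:choice} by the singleton of
\begin{equation}\label{eq:tuple}
\tup{f,\ c_{\Dom(f,a)},\ \lambda x.\lambda y.\lambda v.u_x}.
\end{equation}

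\emph{The scheme $\AC_\sigma$.} The formula $\Ty_\sigma(a)$ is built from transparent formulas by $\land$ and $\exists$, so it is true if it is realized. Hence $P=\prod_{x\in a}R_x$ is inhabited, by $\AC_\sigma$. Each $p\in P$ determines $f$ and $(u_x)$ by $p(x)=\tup{f(x),u_x}$. The set of the corresponding tuples \eqref{eq:tuple}, for $p\in P$, realizes \eqref{eq:choice}.

\emph{Strong Collection.} Put $W=\sum_{x\in a}R_x$ and $b=\{y\mid\tup{x,y,u}\in W\}$. For $x\in a$, the set $\{\tup{y,0,u}\mid\tup{x,y,u}\in W\}$ realizes $\exists y\in b\,\phi(x,y)$. For $y\in b$, the set $\{\tup{x,0,u}\mid\tup{x,y,u}\in W\}$ realizes $\exists x\in a\,\phi(x,y)$. This gives a realizer of the conclusion with the single witness $b$. Collection itself is needed only for the outer truth condition, and so is not needed for $\rz_0$.

\emph{RDC and DC.} In either case, $T$ contains DC. Let $r$ and $u_0$ realize the two premises. Call $\tup{y,u,w}$ a \emph{state} if $u\rz\psi(y)$. For a state $d=\tup{y,u,w}$, the set $R(d)=ryu$ is inhabited, and consists of states $\tup{z,u',w'}$ with $w'\rz\phi(y,z)$. Put
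\[d_0=\tup{x,u_0,0},\qquad W_0=\{d_0\},\qquad W_{n+1}\simeq\bigcup_{d\in W_n}R(d).\]
By induction, each $W_n$ is a set of states. So we can compute $W=\bigcup_nW_n$ and tabulate $R$ on $W$. By Exponentiation and Bounded Separation, we can then compute
\[P=\{p:\NN\to W\mid p(0)=d_0\text{ and }p(n+1)\in R(p(n))\text{ for all }n\}.\]
This set is inhabited, by DC. For $p\in P$, write $p(n)=\tup{f(n),u_n,w_n}$. Then $\Dom(f,N)$ and $\Ap(f,0,x)$ are true and transparent. The term $\lambda m.\lambda n.\lambda y.\lambda z.\lambda v.\tup{u_m,w_{m+1}}$ realizes \eqref{eq:step}. Pair $f$ with these realizers, and form the set of the results for $p\in P$. This set realizes the conclusion.
\end{proof}

\subsection{From a Set of Witnesses to a Single Witness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:nocoll}, only the theories $T^+$ remain. Suppose that $T^+\vdash\forall\vec z\,\exists x\,\phi(x,\vec z)$, and take $t$ as in Proposition~\ref{prop:witnesses}. Let $\delta(x,\vec z)$ be the formula $\exists u\,(\tup{x,u}\in t\vec z)$, written out in the language of $\CST$. The two halves of the proposition give
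\[T\vdash\forall\vec z\,\exists x\,\delta(x,\vec z),\qquad T^+\vdash\forall\vec z\,\forall x\,(\delta(x,\vec z)\to\phi(x,\vec z)).\]
Apply Corollary~\ref{cor:nocoll} to the first of these. We obtain $\chi$ such that $T$ proves $\forall\vec z\,\exists!x\,\chi$ and $\forall\vec z\,\forall x\,(\chi\to\delta)$. By the second, $\chi$ defines a witness for $\phi$ in $T^+$.
\end{proof}

\subsection{One-sorted Theories}

\begin{proof}[Proof of Corollary~\ref{cor:onesorted}]
Let $T$ now be $\CST^-$ with Set Induction, the choice schemes of $U$, and Strong Collection if $U$ has it. We interpret each theory in the other.

In $T$, define $\pi(x)=\{\pi(y)\mid y\in x\}$ by the recursion theorem. Set Induction shows that $\pi$ is total and idempotent. Call its values \emph{pure}. A set is pure exactly when all its elements are, so bounded $\in$-formulas are absolute for the pure sets. Recursion on $\NN$ gives the von Neumann numerals. By Replacement and B7, functions between pure sets correspond to pure functional graphs. In particular, the finite types formed from pure sets are in definable bijection with those of $T$. Thus each axiom of $U$, relativized to the pure sets, follows from the corresponding axiom of $T$. Write $\phi^P$ for the relativization.

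In $U$, let $Q$ be the class of sets which hereditarily have one of three forms:
\begin{itemize}
\item $\tup{0,n}$, with $n\in\omega$;
\item $\tup{1,g}$, with $g$ a functional graph whose arguments and values are in $Q$;
\item $\tup{2,a}$, with $a\subseteq Q$.
\end{itemize}
As for trees, ``hereditarily'' is expressed using finite sequences. Interpret $N,F,S$ by the tags, $\Ap$ and $\in$ by the second components, and $0,s$ by the tagged zero and successor. Bounded formulas translate into bounded formulas, and $\prec$ is contained in the transitive closure of membership. Each axiom of $T$ then follows from the corresponding principle in $U$ by inserting and removing tags. Write $\chi^Q$ for the translation. By $\in$-Induction, the map $x\mapsto x^*=\tup{2,\{y^*\mid y\in x\}}$ is an isomorphism from the universe of $U$ onto the pure sets of $Q$.

Suppose that $U\vdash\forall\vec z\,\exists x\,\phi(x,\vec z)$. Then $T$ proves
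\[\forall\vec z\,\exists x\,\bigl(x\text{ is pure}\land\phi^P(x,\pi(z_1),\dots,\pi(z_n))\bigr).\]
Theorem~\ref{thm:main} gives a formula $\chi$ which defines a witness in $T$. Then $\chi^Q(x^*,z_1^*,\dots,z_n^*)$ defines a witness for $\phi$ in $U$.
\end{proof}

\section{Conclusion and open questions}
\label{sec:conclusion}

Theorem~\ref{thm:main} shows that every existential theorem of Myhill's $\CST$ has a definable witness, and that this remains so with choice at finite types, Set Induction and Strong Collection. Two neighbouring theories are not covered by the proof.

The first is $\CZF$ with Power Set and RDC. Our name for a subset of $\{0\}$ may have an arbitrary index set, and we see no way to list all such names, up to evidence of equality, in a single set. The theorem of Friedman and \v{S}\v{c}edrov \cite{FS83} allows Power Set, but concerns a theory with full Separation and without Collection. Does $\CZF$ with Power Set and RDC have the existence property?

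The second is $\CZF_E+\mathrm{RDC}$ with Exponentiation removed. We used Exponentiation to form the sets $\Eq(a,b)$, to represent the realizers of bounded formulas, and to collect the choice sequences in Proposition~\ref{prop:witnesses}. Does the existence property hold without it?

\end{document}
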